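# Freezing and norm of large-scale space-time waves from inflation with a space-time dependent cosmological parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the initial value problem for the space-time waves that back-reaction produces during inflation. The scale factor need not be a power of time, and the cosmological parameter $\lambda$ may depend on time and position. When $\lambda$ is integrable in proper time, the waves freeze. Their squared coarse-grained norm, divided by that of the back-reaction field, tends to one ninth of the mean square of $\int\lambda\,d\tau$ over the rays of the past light cone. The frozen field on any one band of wavenumbers determines $\lambda(t,\vec x)$, so it vanishes only if $\lambda=0$. For homogeneous $\lambda$ of one sign we find the exact threshold for freezing. For power-law inflation with a Lévy window we obtain the rate and coefficient of the previously reported decrease of the norm, and show that the decrease comes from the window.

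## I. INTRODUCTION

The variation of the Einstein-Hilbert action ($\kappa=8\pi G$, $\hbar=c=1$)

$$
{\cal I}=\int d^4x\sqrt{-g}\left[\frac{R}{2\kappa}+{\cal L}_m\right] \tag{1}
$$

contains the boundary term $g^{\alpha\beta}\delta R_{\alpha\beta}$, which is usually cancelled by a surface action [1,2]. Relativistic Quantum Geometry (RQG) [3] keeps it as a flux. This flux depends on a cosmological parameter $\lambda$ and a massless back-reaction field $\sigma$. It is the source of space-time waves, whose trace is denoted by $\chi$.

Musmarra and Bellini [4] studied these waves in power-law inflation with $\lambda\propto t^{-2}$. They approximated a particular solution at long wavelengths, filtered it with a Lévy distribution, and concluded from the spectra at three times that its norm decreases. They left an inhomogeneous $\lambda$ for future work. The formalism has also been applied to collapsing systems [5–7], including a spherical profile $\lambda\propto1/r$ [6]. In a recent preinflationary version, the fluctuations feel a geometric friction and freeze outside the horizon [8]. As far as we know, the inflationary problem has not been solved for a general expansion or a general $\lambda(t,\vec x)$.

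In this work we treat that problem. The main results are a sharp freezing criterion, Eq. (23), a general law for the norm, Eq. (29), and the uniqueness of the source of a given frozen field. They also correct the physical reading of [4]: the waves generated by the source do not die out.

Several ingredients have precedents. Late-time freezing of waves in accelerated universes is well known; see [9] for rigorous estimates. The WKB amplitude of a wave with extra friction involves the integral of that friction [10]. Light-ray integrals are used to recover damping coefficients from boundary measurements [11]. Green function formulas for inflationary spectra, and their inverses, are known for homogeneous backgrounds in the general slow-roll expansion [12]. Here we need estimates that are uniform through horizon crossing without slow roll, and uniqueness from a single band at future infinity. For the latter we adapt Bennewitz's proof of the Borg-Marchenko theorem [13] to show that products of modes are complete, a property of the kind studied in [14].

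Sect. II recalls the wave equations. Sect. III describes the background and proves the estimates on its modes. Sect. IV derives the results and applies them to power-law inflation. Sect. V contains final comments.

## II. RELATIVISTIC QUANTUM GEOMETRY WITH AN INHOMOGENEOUS FLUX

### A. Wave equations for $\delta R_{\alpha\beta}=\lambda(t,\vec x)\,\delta g_{\alpha\beta}$

In RQG the connection is displaced from the Levi-Civita one. With $\sigma_\alpha=\partial_\alpha\sigma$,

$$
\delta\Gamma^\alpha_{\beta\gamma}=\tfrac13\sigma^\alpha g_{\beta\gamma},\qquad
\delta g_{\alpha\beta}=-\tfrac13\left(\sigma_\beta g_{\alpha\gamma}+\sigma_\alpha g_{\beta\gamma}\right)dx^\gamma . \tag{2}
$$

The condition $\delta R_{\alpha\beta}=\lambda\,\delta g_{\alpha\beta}$ gives the flux

$$
\delta\Phi=\lambda\,g^{\alpha\beta}\delta g_{\alpha\beta}=-\tfrac23\lambda\,\sigma_\alpha dx^\alpha . \tag{3}
$$

For a co-moving observer with velocity $U^\alpha$, the equations solved in [4,6] are

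$$
\Box\sigma=0,\qquad \Box\chi=-\tfrac23\,\lambda\,U^\alpha\sigma_\alpha . \tag{4}
$$

We take this linear system, on a prescribed metric, as the definition of the model. As in the mode calculations of [4], the quadratic gauge condition used there to reach (4) is not imposed on the modes.

### B. Waves generated by the source

Discarding the homogeneous solution does not determine $\chi$, because a particular solution is itself defined only up to a free wave. The wave generated by the source from the beginning of inflation, $t=t_0$, is the retarded one:

$$
\chi(t_0,\vec x)=\dot\chi(t_0,\vec x)=0 . \tag{5}
$$

An additional free wave, uncorrelated with $\sigma$, would only add its own variance to those calculated below.

## III. INFLATIONARY UNIVERSE WITH A GENERAL SCALE FACTOR

We use the line element with variable time scale [15],

$$
dS^2=e^{-2\int\Gamma dt}dt^2-a^2d\vec x^{\,2}=a^2\left(d\eta^2-d\vec x^{\,2}\right),\qquad a=a_0e^{\int H dt}. \tag{6}
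$$

Proper time is $d\tau=a\,d\eta$, a prime denotes a derivative in conformal time, and ${\cal H}=a'/a>0$. Our only assumption on the expansion is that $a$ is $C^2$ and, for some $M\ge1$,

$$
1/M\le {\cal H}'/{\cal H}^2\le1 . \tag{7}
$$

Thus the first slow-roll parameter may vary arbitrarily in $[0,1-1/M]$.

By (7), $1/{\cal H}$ reaches zero at a finite conformal time, which we call $\eta=0$. Integration gives $1\le|\eta|{\cal H}\le M$, and hence

$$
\frac{|s|}{|\eta|}\le\frac{a(\eta)}{a(s)}\le\left(\frac{|s|}{|\eta|}\right)^M,\qquad s\le\eta<0 . \tag{8}
$$

We assume (7) on $(-\infty,0)$. The interval before $\eta_0=\eta(t_0)$ serves only to select the Bunch-Davies state. With $b\equiv a\lambda$, so that $b\,d\eta=\lambda\,d\tau$, the system (4) reads

$$
\sigma''+2{\cal H}\sigma'-\nabla^2\sigma=0,\qquad
\chi''+2{\cal H}\chi'-\nabla^2\chi=-\tfrac23\,b\,\sigma' . \tag{9}
$$

Below, $C$ and $c$ are positive constants that depend only on $M$ and, later, on the shape of the window. The symbol $\asymp$ denotes two-sided bounds with such constants.

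### A. Back-reaction modes

We expand

$$
\sigma=\int\frac{d^3k}{(2\pi)^{3/2}}\left[B_{\vec k}\,e^{i\vec k\cdot\vec x}\xi_k(\eta)+{\rm h.c.}\right],\qquad (a^2\xi_k')'+k^2a^2\xi_k=0, \tag{10}
$$

where $[B_{\vec k},B^\dagger_{\vec k_1}]=\delta^{(3)}(\vec k-\vec k_1)$ and $a^2(\xi_k\xi_k^{*\prime}-\xi_k^*\xi_k')=i$. Averages are taken in the state annihilated by the $B_{\vec k}$. For any solution $\zeta$ of the mode equation, the energy $E=|\zeta'|^2+k^2|\zeta|^2$ obeys

$$
E'=-4{\cal H}|\zeta'|^2\le0,\qquad (a^4E)'=4{\cal H}k^2a^4|\zeta|^2\ge0 . \tag{11}
$$

The Bunch-Davies modes are $\xi_k=e^{-ik\eta}m_k/(a\sqrt{2k})$, with

$$
m_k(\eta)=1+\int_{-\infty}^\eta\frac{e^{2ik(\eta-s)}-1}{2ik}\,\frac{a''}{a}\,m_k\,ds . \tag{12}
$$

Since $0<a''/a\le2M^2/s^2$, iteration bounds both $|m_k-1|$ and $|m_k'|/k$ by $e^{2M^2/(k|\eta|)}-1$. Therefore, for $k|\eta|\ge1$,

$$
\xi_k=\frac{e^{-ik\eta}}{a\sqrt{2k}}\left[1+O\!\left(\frac1{k|\eta|}\right)\right],\qquad
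\xi_k'=\frac{-ik\,e^{-ik\eta}}{a\sqrt{2k}}\left[1+O\!\left(\frac1{k|\eta|}\right)\right]. \tag{13}
$$

Define the reference amplitude

$$
A_k(\eta)=\frac{1}{\sqrt k\;a(\min\{\eta,-1/k\})}. \tag{14}
$$

By (8), $A_k\asymp A_{k_1}$ when $k\asymp k_1$. At all times,

$$
|\xi_k|\le CA_k,\qquad |\xi_k'|\le Ck\min\{1,k|\eta|\}\,A_k . \tag{15}
$$

For $k|\eta|\ge1$ this follows from (13). At later times the first bound follows from (11). For the second, we integrate the mode equation from $-1/k$ and use two consequences of (8): $a(-1/k)/a(\eta)\le k|\eta|$ and $\int_{-\infty}^\eta a^2ds\le a^2|\eta|$. In particular, $\xi_k(0)$ exists.

### B. Retarded propagator

The solution with $G_k=0$ and $\partial_\eta G_k=1$ at $\eta=s$ is

$$
G_k(\eta,s)=ia^2(s)\left[\xi_k(\eta)\xi_k^*(s)-\xi_k^*(\eta)\xi_k(s)\right]. \tag{16}
$$

For $\eta\ge s$, Eq. (11) gives $|\partial_\eta G_k|\le1$, so $|G_k|\le|s|$. Using this when $k|s|\le1$, and (15)–(16) otherwise, we obtain

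$$
|G_k(\eta,s)|\le C\min\{|s|,1/k\}\,\frac{A_k(\eta)}{A_k(s)} . \tag{17}
$$

We also need lower bounds. Let $G_0=\int_s^\eta[a(s)/a(u)]^2du$. Then

$$
G_k(\eta,s)=G_0(\eta,s)-k^2\int_s^\eta\frac{du}{a^2(u)}\int_s^u a^2(v)\,G_k(v,s)\,dv .
$$

The last term is at most $\tfrac12k^2s^2\sup_{[s,\eta]}|G_k|$ in modulus, and $G_0$ increases with $\eta$. For $k|s|\le\frac12$ it follows that $|G_k-G_0|\le G_0/7$. With (8), this gives

$$
G_k(\eta,s)\ge0,\qquad\text{and}\qquad G_k(\eta,s)\ge c|s|\ \ \text{if }|\eta|\le|s|/2\qquad (k|s|\le\tfrac12). \tag{18}
$$

Consequently,

$$
|\xi_k(\eta)|\asymp A_k(\eta)\qquad\text{for all }\eta\le0 . \tag{19}
$$

Indeed, for $k|\eta|\ge\frac14$ the Wronskian gives $1\le2a^2|\xi_k||\xi_k'|$, and we use (15) and $a^2kA_k^2\asymp1$. For $k|\eta|\le\frac14$ we take $s=-1/(2k)$. Then (16) and (18) give $c/k\le 2a^2(s)|\xi_k(s)||\xi_k(\eta)|\le C|\xi_k(\eta)|/(kA_k)$.

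Neighbouring modes stay close through horizon crossing. If $0<\theta=|k_1-k|/k\le\frac14$, then

$$
\left|\xi_{k_1}(\eta)e^{ik_1\eta}-\xi_k(\eta)e^{ik\eta}\right|\le C\sqrt\theta\,A_k(\eta). \tag{20}
$$

To see this, put $s_*=-1/(k\sqrt\theta)$. For $\eta\le s_*$, use (13). For $\eta>s_*$ the phases differ by at most $\sqrt\theta$, so it suffices to bound

$$
\xi_{k_1}-\xi_k=\alpha_+\xi_k+\alpha_-\xi_k^*+(k^2-k_1^2)\int_{s_*}^\eta G_k(\eta,s)\,\xi_{k_1}(s)\,ds .
$$

Taking Wronskians at $s_*$ and using (13) gives $|\alpha_\pm|\le C\sqrt\theta$. By (15) and (17), the last term is at most $Ck\theta|s_*|A_k=C\sqrt\theta A_k$.

Finally, (13) and (16) give, for $k\asymp k_1$ and $k|s|,k_1|s|\ge1$,

$$
G_{k_1}(\eta,s)\,\xi_k'(s)=\frac12\sqrt{\frac{k}{k_1}}\left[\xi_{k_1}(\eta)e^{i(k_1-k)s}-\xi^*_{k_1}(\eta)e^{-i(k_1+k)s}\right]+O\!\left(\frac{A_k(\eta)}{k|s|}\right). \tag{21}
$$

Only the emission time $s$ has to precede horizon crossing here. The observation time $\eta\in[s,0]$ is arbitrary.

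## IV. SPACE-TIME WAVES GENERATED BY BACK-REACTION

### A. Homogeneous cosmological parameter

Let $b=b(\eta)$ be locally integrable on $[\eta_0,0)$. Then $\chi$ has the expansion (10), with the same operators $B_{\vec k}$ and the modes

$$
\Theta_k(\eta)=-\frac23\int_{\eta_0}^\eta b(s)\,G_k(\eta,s)\,\xi_k'(s)\,ds . \tag{22}
$$

*Every mode $k>0$ has a finite limit as $\eta\to0$ if*

$$
\int_{\eta_0}^0|b|\,\eta^2d\eta\;\asymp\;\int\frac{|\lambda|}{{\cal H}^2}\,d\tau<\infty . \tag{23}
$$

*If $\lambda$ has one sign at late times and (23) fails, then $|\Theta_k|\to\infty$ for every $k>0$.*

The first statement follows by dominated convergence, since (15) and (17) give $|G_k\xi_k'|\le Ck^2s^2A_k(0)$ for $k|s|\le1$.

For the second, suppose $b\ge0$ at late times. By (8), $I(s)=\int_{\eta_0}^sa^2du$ diverges as $s\to0$, and $I(s)\ge c\,a^2|s|$ near $s=0$. The mode equation gives $a^2\xi_k'=-k^2\xi_k(0)I(s)[1+o(1)]$, where $\xi_k(0)\ne0$ by (19). Hence ${\rm Re}[-\xi_k'/\xi_k(0)]\ge ck^2|s|$ after some time $s_1$. Choosing $s_1$ late enough to apply (18), we obtain

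$$
{\rm Re}\,\frac{\Theta_k(\eta)}{\xi_k(0)}\ge ck^2\int_{s_1}^{2\eta}b\,s^2ds-O(1)\longrightarrow\infty .
$$

To find the amplitude, we insert (21) with $k_1=k$ into (22). For $k|s|<1$ we use instead $|G_k\xi_k'|\le CA_k(\eta)$. With (19), for $k|\eta_0|\ge1$,

$$
\left|\frac{\Theta_k(\eta)}{\xi_k(\eta)}+\frac13\int_{\eta_0}^\eta b\,ds\right|
\le C\int_{\eta_0}^\eta\frac{|b|\,ds}{1+k|s|}
+C\left|\int_{\eta_0}^{\min\{\eta,-1/k\}}b\,e^{-2iks}ds\right| . \tag{24}
$$

For integrable $b$, the right side tends to zero as $k\to\infty$, uniformly in $\eta$. The source drives each mode at its own frequency while it is inside the horizon, and the accumulated amplitude then freezes.

As a check, take $b=b_0(a_0/a)^2$. Direct substitution gives the exact solution $\Theta_k=-\frac13\xi_k\int_{\eta_0}^\eta b\,ds+\frac13b_0\,\xi_k(\eta_0)G_k(\eta,\eta_0)$. Its last term is $O(b_0/k)\,\xi_k$, in agreement with (24).

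### B. Coarse-grained waves for $\lambda(t,\vec x)$

We now consider real functions

$$
b(\eta,\vec x)=\int d\mu(\vec\ell)\,\hat b(\eta,\vec\ell)\,e^{i\vec\ell\cdot\vec x},\qquad
\int_{\eta_0}^0d\eta\int d\mu\,(1+\ell|\eta_0|)^{1/2}\,|\hat b|<\infty . \tag{25}
$$

Here $\mu$ is a positive, sigma-finite measure, even in $\vec\ell$, and $\hat b(\eta,-\vec\ell)=\hat b^*(\eta,\vec\ell)$. This includes sums of homogeneous, smooth periodic and smooth localized profiles with amplitudes integrable in proper time. The inhomogeneity need not be small, and no time derivative of $\lambda$ is required. If $\lambda$ depends on $\vec x$ we also assume $M<3$, which ensures infrared convergence. This means a slow-roll parameter bounded below $2/3$.

Coarse-graining multiplies each Fourier component by $f=N\,F(k/K)$. The shape $F$ is any bounded real function with compact support in $(0,\infty)$ that is nonzero on some interval. Both $N\ne0$ and $K$ may depend on time. With $k_1=|\vec k+\vec\ell|$, the solution of (5) and (9) gives exactly

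$$
\begin{aligned}
\chi_{cg}&=N\int\frac{d^3k}{(2\pi)^{3/2}}\left[B_{\vec k}\,e^{i\vec k\cdot\vec x}X_{\vec k}(\eta,\vec x)+{\rm h.c.}\right],\\
X_{\vec k}&=-\frac23\int_{\eta_0}^\eta ds\int d\mu\;\hat b(s,\vec\ell)\,e^{i\vec\ell\cdot\vec x}\,{\cal R},\qquad
{\cal R}=F(k_1/K)\,G_{k_1}(\eta,s)\,\xi_k'(s).
\end{aligned} \tag{26}
$$

The squared norms are

$$
\langle\chi_{cg}^2\rangle=N^2\!\int\!\frac{d^3k}{(2\pi)^3}|X_{\vec k}|^2,\qquad
\langle\sigma_{cg}^2\rangle=N^2\!\int\!\frac{d^3k}{(2\pi)^3}F^2|\xi_k|^2\asymp N^2K^3A_K^2 . \tag{27}
$$

Let $L$ be the integral of $\lambda\,d\tau$ along the light ray that reaches $(\eta,\vec x)$ with direction $\hat n$, where $\tau$ is the proper time of the co-moving observers:

$$
L(\eta,\vec x,\hat n)=\int_{\eta_0}^\eta b\big(s,\vec x-(\eta-s)\hat n\big)\,ds . \tag{28}
$$

*For fixed $N$ and $K$, the field $\chi_{cg}$ converges in mean square as $\eta\to0$. As $K\to\infty$, uniformly in $\vec x$ and in $\eta\in[\eta_0,0]$,*

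$$
\boxed{\;\frac{\langle\chi_{cg}^2\rangle}{\langle\sigma_{cg}^2\rangle}=\frac19\int\frac{d\Omega_{\hat n}}{4\pi}\,L^2+o(1),\qquad
\frac{\langle\chi_{cg}\,\sigma_{cg}\rangle}{\langle\sigma_{cg}^2\rangle}=-\frac13\int\frac{d\Omega_{\hat n}}{4\pi}\,L+o(1).\;} \tag{29}
$$

For the proof, let $\|\cdot\|$ be the $L^2(d^3k)$ norm divided by $K^{3/2}A_K(\eta)$, and let $\hat n=\vec k/k$. Since $L$ is bounded and $F\xi_k$ is isotropic, (29) follows from (27) once we show that

$$
\left\|X_{\vec k}+\tfrac13L(\eta,\vec x,\hat n)\,F(k/K)\,\xi_k(\eta)\right\|\longrightarrow0 \tag{30}
$$

uniformly. We do this in three steps.

First, we bound the kernel. Put $z=k/K$. By (15) and (17),

$$
|{\cal R}|\le C|F(k_1/K)|\,A_K(\eta)\,\min\{|s|,1/K\}\;k\min\{1,k|s|\}\,\frac{A_k(s)}{A_K(s)} .
$$

By (8), the last ratio is at most:

- $z^{-1/2}$, if $k\ge K$ or $k|s|\ge1$;
- $z^{-1/2}(k|s|)^{-M}$, if $k|s|<1\le K|s|$, in which case $k|s|\ge z$;
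- $z^{-1/2-M}$, if $k<K$ and $K|s|<1$.

In all cases we find

$$
|{\cal R}|\le C|F(k_1/K)|\left(z^{1/2}+z^{3/2-M}\right)A_K(\eta),\qquad \|{\cal R}\|\le C(1+\ell/K)^{1/2}. \tag{31}
$$

The second bound holds because the support has fixed volume in $\vec k/K$, on it $z\le C+\ell/K$, and $z^{3-2M}$ is locally integrable in three dimensions for $M<3$. For $\ell=0$ the support avoids $z=0$, so any $M$ is allowed. Dominated convergence in (26) now gives the mean-square limit at fixed $K$.

Second, we remove the region where $s>-\delta$ or $\ell>1/\delta$. For $K|\eta_0|\ge1$, Minkowski's inequality and (31) bound its contribution to (30) by $C$ times its contribution to the integral in (25). This tends to zero with $\delta$, independently of $K$, $\eta$ and $\vec x$.

Third, we fix $\delta$ and let $K\to\infty$ in the remaining region. There $k\asymp k_1\asymp K$, $k|s|\to\infty$, and $k_1-k=\hat n\cdot\vec\ell+O(\ell^2/K)$. Thus (21) applies, with an error $o(A_K)$. Its second term contributes the factor

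$$
\int_{\eta_0}^{\min\{\eta,-\delta\}}\hat b(s,\vec\ell)\,e^{-i(k+k_1)s}ds .
$$

This tends to zero by the Riemann-Lebesgue lemma. The convergence is uniform in the upper limit, as one sees by approximating $\hat b$ in $L^1$ by step functions. Dominated convergence then applies to the integral over $\vec\ell$.

By (20), the first term of (21) equals

$$
\tfrac12\,\xi_k(\eta)\,e^{-i(\eta-s)\hat n\cdot\vec\ell}+o(A_K).
$$

We may also replace $F(k_1/K)$ by $F(k/K)$, because translations are continuous in $L^2$ and $\ell/K\to0$. The integrals over $s$ and $\vec\ell$ in (26) then give the part of $-\frac13LF\xi_k$ that comes from this region. Letting $\delta\to0$ proves (30).

Notice that large $K$ does not mean sub-Hubble wavelengths, since (29) holds up to $\eta=0$. It covers bands that were well inside the horizon at $t_0$ and are far outside it when observed. In particular, it gives the late-time behaviour for any window that follows the horizon, $K\asymp1/|\eta|$.

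The limits in (29) do not depend on the window. The first is strictly positive if $\lambda$ is continuous, has one sign, and is not identically zero on the past light cone. For homogeneous $\lambda$ it equals $\frac19\left(\int\lambda\,d\tau\right)^2$. When $L\not\equiv0$, the Cauchy-Schwarz inequality shows that $\chi_{cg}$ and $\sigma_{cg}$ become perfectly correlated or anticorrelated exactly when $L$ is independent of direction.

### C. The frozen waves determine the cosmological parameter

If $\lambda$ changes sign, the ray integrals may cancel. The waves survive nevertheless.

*Under the assumptions of Sect. IV B, fix any one window, with any $K>0$. If $\langle\chi_{cg}^2(0,\vec x)\rangle=0$ for all $\vec x$, then $\lambda=0$ almost everywhere. By linearity, the frozen kernel $X_{\vec k}(0,\vec x)$ determines $\lambda(t,\vec x)$.*

We first reduce the statement to one dimension. Define the decaying mode $d_k$, and $P_k=-a^2d_k'$, by

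$$
d_k(s)=\int_s^0\frac{P_k}{a^2}\,du,\qquad P_k(s)=1-k^2\int_s^0a^2d_k\,du . \tag{32}
$$

Since $a$ increases, iteration converges for all complex $k$, with $|P_k|\le\cosh|ks|$ and $a^2|d_k|\le|s|\cosh|ks|$. Both functions are entire and even in $k$. Evaluating the constant Wronskian $a^2d_k\,\partial_\eta G_k+P_kG_k$ at $\eta=s$ and at $\eta=0$ gives $G_k(0,s)=a^2(s)d_k(s)$.

Suppose the frozen norm vanishes. Since $X_{\vec k}(0,\vec x)$ is continuous in $\vec x$, it vanishes identically in $\vec x$ for almost every $\vec k$. Uniqueness of the Fourier transform in (26) gives

$$
\int_{\eta_0}^0\hat b(s,\vec\ell)\,a^2d_{k_1}\,\xi_k'\,ds=0
$$

for almost all $(\vec k,\vec\ell)$ with $F(k_1/K)\neq0$. Conjugating this equation at $(-\vec k,-\vec\ell)$ gives the same equation with $\xi_k^*$ in place of $\xi_k$. As $d_k$ is a combination of $\xi_k$ and $\xi_k^*$,

$$
Q(k,k_1)\equiv\int_{\eta_0}^0\hat b(s,\vec\ell)\,d_{k_1}P_k\,ds=0 . \tag{33}
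$$

The function $Q$ is entire in both variables. If $\ell\ne0$, it vanishes on a nonempty real open set: $k_1$ lies in an interval of the window, and $|k-k_1|<\ell<k+k_1$. If $\ell=0$, then $Q(k,k)$ vanishes on an interval. In either case the integrable function $h=\hat b(\cdot,\vec\ell)$ satisfies

$$
\int_{\eta_0}^0h\,a^2d_kd_k'\,ds=0\qquad\text{for all complex }k . \tag{34}
$$

It remains to show that (34) implies $h=0$. Fix $s_1\in(\eta_0,0)$, and let $\gamma_k$ be the mode with $\gamma_k(s_1)=0$ and $a^2\gamma_k'(s_1)=-1$. The function

$$
Z(k)=\int_{\eta_0}^{s_1}h\,a^2\gamma_k\gamma_k'\,ds \tag{35}
$$

is even, entire and of exponential type. For real $k$, Eq. (11) gives $a^4E\le1$ for $s\le s_1$. Therefore $|Z(k)|\le\|h\|_{L^1}/(2a_0^2|k|)$.

For imaginary $k$, let $\phi$ be the mode with $\phi(\eta_0)=0$ and $a^2\phi'(\eta_0)=1$, and write $d=d_k$. Since $k^2\le0$, the functions $\phi$, $\phi'$, $d$ and $-d'$ are positive on $(\eta_0,0)$. The constant Wronskian $W=a^2(\phi'd-\phi d')$ is thus a sum of two positive terms. Also, $(a^2\zeta\zeta')'\ge0$ for every real mode $\zeta$. Hence $a^2\phi\phi'$ increases and $|a^2dd'|$ decreases.

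Put $\bar\phi=\phi(s_1)$ and $\bar d=d(s_1)$, so that $\gamma_k=(\bar\phi\,d-\bar d\,\phi)/W$. We expand (35), and use (34) to move the first integral to $[s_1,0]$:

$$
W^2Z=-\bar\phi^{2}\!\int_{s_1}^0\!h\,a^2dd'\,ds-\bar\phi\,\bar d\!\int_{\eta_0}^{s_1}\!h\,a^2(\phi d)'\,ds+\bar d^{\,2}\!\int_{\eta_0}^{s_1}\!h\,a^2\phi\phi'\,ds . \tag{36}
$$

By the signs and monotonicities above, each term is at most $\|h\|_{L^1}\bar\phi\,\bar d\,W$ in modulus. Since $a^2\phi'$ is nondecreasing,

$$
\frac{\bar\phi\,\bar d}{W}\le\frac{\bar\phi}{(a^2\phi')(s_1)}\le\int_{\eta_0}^{s_1}\frac{ds}{a^2}.
$$

So $Z$ is bounded on the imaginary axis too.

An entire function of exponential type that is bounded on both axes is bounded in each quadrant, by the Phragmén-Lindelöf theorem. It is then constant, and the decay for real $k$ gives $Z\equiv0$. At $k=0$ this says

$$
\int_{\eta_0}^{s_1}ds\,h(s)\int_s^{s_1}\frac{du}{a^2(u)}=0\qquad\text{for every }s_1 .
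$$

Differentiation gives $\int_{\eta_0}^{s_1}h\,ds=0$ for every $s_1$. Hence $h=0$ for $\mu$-almost every $\vec\ell$, which completes the proof.

### D. Power-law inflation and the Lévy distribution

We now take $H=p/t$ and $\Gamma=q/t$, with $0\le q\le1$ and $r\equiv p+q-1>0$. Then $M=p/r$ and, up to a constant phase,

$$
|\eta|=\frac{t_0}{a_0r}\left(\frac{t_0}{t}\right)^{r},\qquad
\xi_k=\frac{\sqrt{\pi|\eta|}}{2a}H^{(1)}_\nu(y),\qquad y=k|\eta|,\qquad \nu=\frac pr+\frac12 . \tag{37}
$$

The use of $H^{(2)}_\nu$ in [4] conjugates the modes and does not affect the norms.

Let $\lambda=\lambda_0(t_0/t)^n$ with $\lambda_0\neq0$. The cosmological parameter of [4] is a sum of the cases $n=2$ and $n=-2q$, and its plots keep only $n=2$. We treat $p$, $q$ and $\lambda_0$ as independent. The relation $p=q(1-q)/[3(3q+1)]$ written in [4] would give $r<0$ for $0<q<1$, and is not satisfied by the values $p=1.5$, $q=0.9$ plotted there.

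With $\beta=(n+q-1)/r$ and $y_0=k|\eta_0|$, Eq. (22) becomes

$$
b(s)=\frac{\lambda_0t_0}{r|\eta_0|}\left|\frac{s}{\eta_0}\right|^{\beta-1},\qquad
\frac{\Theta_k}{\xi_k}=-\frac{2\lambda_0t_0}{3r}\,y_0^{-\beta}\int_y^{y_0}x^{\beta-1}{\cal K}(y,x)\,dx . \tag{38}
$$

Here ${\cal K}=G_k(\eta,s)\xi_k'(s)/\xi_k(\eta)$ depends only on $y$ and $x=k|s|$. It is bounded, by (15), (17) and (19). The small-argument forms of the Bessel functions give

$$
G_k(0,s)=\frac{2^{\nu-1}\Gamma(\nu)}{k}\,x^{1-\nu}J_\nu(x),\qquad
\frac{\xi_k'(s)}{\xi_k(0)}=-\frac{i\pi k}{2^\nu\Gamma(\nu)}\,x^\nu H^{(1)}_{\nu-1}(x),
$$

where $\Gamma(\nu)$ is Euler's function. By (23), the modes freeze exactly when $\beta>-2$. Their limit is

$$
\frac{\Theta_k(0)}{\xi_k(0)}=\frac{i\pi\lambda_0t_0}{3r}\,y_0^{-\beta}\int_0^{y_0}x^\beta J_\nu(x)H^{(1)}_{\nu-1}(x)\,dx . \tag{39}
$$

The squared modulus of (39) is the exact ratio ${\cal P}_\chi/{\cal P}_\sigma$ of the frozen spectra. The integral is analytic and nonconstant for $y_0>0$, so it can vanish only at isolated wavenumbers. The long-wavelength expression used in [4] for $n=2$ tends to zero with time, and so it does not describe the retarded wave.

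The Lévy window of [4], taken on the support of the distribution and cut off at the horizon wavenumber $k_0(t)$, corresponds to

$$
K=\epsilon k_0(t),\qquad N=\frac1K,\qquad
F(z)=\frac{e^{-1/[2(z-1)]}}{\sqrt{2\pi}\,(z-1)^{3/2}}\quad\text{for }1<z\le1/\epsilon , \tag{40}
$$

with $F=0$ elsewhere. The definition of $k_0$ in [4] requires $3p+q>2$, and makes $y_c\equiv K|\eta|=\frac{\epsilon}{2r}\sqrt{(3p+q)(3p+q-2)}$ a constant. Substitution in (27) gives exactly

$$
\langle\sigma_{cg}^2\rangle=\frac{{\cal S}}{a^2(t)},\qquad
{\cal S}=\frac{y_c}{8\pi}\int_1^{1/\epsilon}z^2F^2(z)\left|H^{(1)}_\nu(y_cz)\right|^2dz . \tag{41}
$$

On this window $y$ stays in a compact subset of $(0,\infty)$, and $y_0=y\,(t/t_0)^r$. There are three regimes.

For $\beta>0$, we estimate the first integral on the right of (24) directly, and the second by parts. Both are $O(y_0^{-\min\{1,\beta\}})$, with an extra logarithm if $\beta=1$. For $\beta=0$ both are $O(1)$, while $\int b\,ds=\lambda_0t_0\ln(t/t_0)$.

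For $\beta<0$, the integral in (38) converges uniformly on the window as $y_0\to\infty$. Its limit defines a solution of the sourced mode equation. That solution cannot vanish on an interval, because the Wronskian forbids $\xi_k'=0$.

As $t\to\infty$ we therefore obtain

$$
\langle\chi_{cg}^2\rangle\sim\frac{\lambda_0^2t_0^2\,{\cal S}}{9a_0^2}\left(\frac{t_0}{t}\right)^{2p}\times
\begin{cases}
(n+q-1)^{-2}, & n+q>1,\\[2pt]
\ln^2(t/t_0), & n+q=1,\\[2pt]
D\,(t/t_0)^{2(1-n-q)}, & n+q<1,
\end{cases} \tag{42}
$$

with a constant $D>0$. In particular, for the choice $\lambda=3p^2/t^2$ of [4],

$$
\langle\chi_{cg}^2\rangle=\frac{p^4\,{\cal S}}{(1+q)^2\,t_0^2\,a_0^2}\left(\frac{t_0}{t}\right)^{2p}
\left[1+O\!\left((t_0/t)^{\min\{r,\,1+q\}}\right)\right], \tag{43}
$$

where the error gains a factor $\ln(t/t_0)$ if $p=2$.

Equation (43) gives the rate and coefficient of the decrease reported in [4]. It also identifies the cause, since $t^{-2p}=t^{-2r}\,t^{-2(1-q)}$. The first factor is the normalization $N^2$ of the Lévy density. The second is the squared physical Hubble rate, and appears because the window moves to modes that leave the horizon later. For $p=1.5$ and $q=0.9$ these factors are $t^{-2.8}$ and $t^{-0.2}$. With a fixed window, the norm tends to a positive constant.

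For the same values, $\langle\chi_{cg}^2\rangle/\langle\sigma_{cg}^2\rangle\to(2.25/1.9)^2\,t_0^{-2}\simeq1.4\,t_0^{-2}$. This is of order one in Planck units when $t_0=G^{1/2}$. If the term $n=-2q$ is kept, it dominates, and the Lévy norm behaves as $t^{2(1+q-p)}$. For these values it grows as $t^{0.8}$.

## V. FINAL COMMENTS

Space-time waves retain the history of the cosmological parameter after that parameter has decayed. For the expansions (7) and the sources of Sect. IV B, they freeze, and their norm relative to the back-reaction field is set by the light-cone average (29). No nonzero source of this class leaves a vanishing frozen field on any band of wavenumbers. For homogeneous sources of one sign, (23) separates freezing from unbounded growth.

These conclusions concern the linear system (4) on a prescribed metric, with the retarded condition (5). We have not included the metric perturbations that an inhomogeneous $\lambda$ may induce, or singular profiles such as that of [6]. The main term of (29) builds up inside the horizon, so it presupposes that (4) holds there from $t_0$ onwards. We have given an error bound for (29) only in the homogeneous case. Finally, the uniqueness proof uses analytic continuation, and does not provide a stable reconstruction from noisy data.
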